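\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Short Construction of KPP Transition Fronts]
{A Short Construction of Transition Fronts for Inhomogeneous Fisher-KPP Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Zlato\v s's theorem on transition fronts for inhomogeneous KPP equations on the line. It rests on one inequality, obtained by attaching exponential tails to a solution of the linearized eigenvalue equation and inserting the result into the Rayleigh quotient. The proof removes a hypothesis on the drift and bounds the width of the fronts explicitly. We also show that one assertion of the original theorem fails in an endpoint case, and prove it whenever it is true.
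\end{abstract}

\maketitle

\section{Introduction and Main Results}

This note gives a simpler proof of the main theorem of Zlato\v s \cite[Theorem 1.1]{Z}. That theorem produces fronts for the equation
\begin{equation}\label{pde}
u_t=(B(x)u_x)_x+q(x)u_x+f(x,u)
\end{equation}
on $\R\times\R$ out of solutions of its linearization
\begin{equation}\label{lin}
v_t=\calL v\equiv (B(x)v_x)_x+q(x)v_x+a(x)v .
\end{equation}

The setting is as follows. The functions $B,q,f$ are Lipschitz, the derivative $a(x)\equiv f_u(x,0)$ exists, and with $B_-\equiv\inf B$ and finite constants $a_+,B_+,q_+$,
\begin{equation}\label{coef}
0<a(x)\le a_+,\qquad 0<B_-\le B(x)\le B_+,\qquad |q(x)|\le q_+ .
\end{equation}
The reaction is of {\it KPP type}: for $x\in\R$ and $u\in[0,1]$,
\begin{equation}\label{f}
f(x,0)=f(x,1)=0,\qquad a(x)g(u)\le f(x,u)\le a(x)u .
\end{equation}
Here $g\in C^1([0,1])$ has $g(0)=g(1)=0$, $g'(0)=1$, and
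\begin{equation}\label{g}
0<g(u)\le u\ \text{ and }\ g'(u)\le 1\ \text{ on $(0,1)$},\qquad \int_0^1\frac{u-g(u)}{u^2}\,du<\infty .
\end{equation}
Note that $a$ is continuous, being the uniform limit of $f(\cdot,u)/u$ as $u\to0$.

A solution $u:\R^2\to[0,1]$ of \eqref{pde} is called {\it entire}. It is a {\it transition front} (see \cite{BH}) if at all times $t$,
\begin{equation}\label{lim}
u(t,-\infty)=1,\qquad u(t,\infty)=0,
\end{equation}
and for each $\eps\in(0,\frac12]$ and some $L_\eps<\infty$ independent of $t$,
\begin{equation}\label{width}
\diam\{x\in\R \,|\, \eps\le u(t,x)\le 1-\eps\}\le L_\eps .
\end{equation}

The model examples are the traveling fronts of Fisher \cite{F} and Kolmogorov, Petrovskii, and Piskunov \cite{KPP}, which also enter the statement of the theorem. By the classical theory \cite{AW,KPP}, for each $\alpha\in(0,1)$ the problem
\begin{equation}\label{U}
U''+(\alpha^{1/2}+\alpha^{-1/2})U'+g(U)=0,\qquad U'<0,\qquad U(-\infty)=1,\quad U(\infty)=0
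\end{equation}
has a solution, unique up to translation. Put $h(v)\equiv U(-\alpha^{-1/2}\ln v)$ and $h(0)\equiv0$. Then $h$ maps $[0,\infty)$ onto $[0,1)$, and for $v>0$ we have $h'>0$ and
\begin{equation}\label{h}
vh'-\alpha v^2h''=g(h).
\end{equation}
Exactly one translate of $U$ gives $h'(0)=1$, and we denote the resulting function by $h_{g,\alpha}$. This fact is due to Uchiyama \cite{U}. It is quoted in \cite{Z}, and we include a short proof in the Appendix.

In non-periodic media, KPP fronts were first found by Nolen, Roquejoffre, Ryzhik, and Zlato\v s \cite{NRRZ}. They considered localized inhomogeneities, and also showed that a strong one can rule out all fronts. The result of \cite{Z} covers general media and involves the two numbers
\begin{align}
\lambda_0&\equiv\sup_{0\ne\psi\in H^1(\R)}\frac{\int_\R[-B\psi'^2+q\psi'\psi+a\psi^2]\,dx}{\int_\R\psi^2\,dx},\label{l0}\\
\lambda_1&\equiv\inf_{x\in\R}\Big\{a(x)+\sqrt{(aB)_-}\,\big[\sqrt{(aB)_-}-|q(x)|\big]B(x)^{-1}\Big\},\label{l1}
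\end{align}
where $(aB)_-\equiv\inf(aB)$. Let $a_-\equiv\inf a$. Test functions $\psi(x/R)$ with $R\to\infty$ show that $\lambda_0\ge a_-$. Clearly $\lambda_1\le 2a_-$, and $\lambda_1=a_-$ if $(aB)_-=0$. So the hypothesis $\lambda_0<\lambda_1$ below implies
\begin{equation}\label{triv}
(aB)_->0,\qquad \lambda_0>0,\qquad \lambda_1-\lambda_0\le a_+ .
\end{equation}

We will see in Lemma \ref{key} that for each $\lambda>\lambda_0$ the problem
\begin{equation}\label{phi}
\calL\phi_\lambda=\lambda\phi_\lambda\ \text{ on $\R$},\qquad \phi_\lambda(0)=1,\qquad \phi_\lambda(\infty)=0
\end{equation}
has exactly one solution, which is positive. To a measure $\mu$ on $(\lambda_0,\lambda_1)$ we associate
\begin{equation}\label{v}
v_\mu(t,x)\equiv\int e^{\lambda t}\phi_\lambda(x)\,d\mu(\lambda).
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{coef}--\eqref{g} and $\lambda_0<\lambda_1$. Let $\mu\neq0$ be a finite non-negative Borel measure on $(\lambda_0,\lambda_1)$, and put $\mu_0\equiv\inf\supp\mu$ and $\mu_1\equiv\sup\supp\mu$.

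(i) If $\mu_1<\lambda_1$, then \eqref{pde} has an entire solution $u_\mu$ with $(u_\mu)_t>0$ and
\begin{equation}\label{sand}
h_{g,\alpha}(v_\mu)\le u_\mu\le\min\{v_\mu,1\}\qquad\text{for all }\alpha\in\big(1-(\lambda_1-\mu_1)a_+^{-1},1\big).
\end{equation}
The first limit in \eqref{lim} always holds. The second holds if and only if $v_\mu(t,\infty)=0$. This is the case when $\mu_0>\lambda_0$, and more generally when $\int(\lambda-\lambda_0)^{-1/2}d\mu(\lambda)<\infty$.

(ii) If $\min\{\mu_0-\lambda_0,\lambda_1-\mu_1\}\ge\zeta>0$, then $u_\mu$ is a transition front, and \eqref{width} holds with
\begin{equation}\label{L}
L_\eps=\frac{4\sqrt{a_+B_+}}{\zeta}\,\ln\left(2\sqrt{\frac{a_+}{\zeta}}\;\frac{h_{g,\alpha}^{-1}(1-\eps)}{\eps}\right),\qquad \alpha=1-\frac{\zeta}{2a_+}.
\end{equation}
\end{theorem}

{\it Remarks.} 1. In \cite{Z} it is also assumed that $q_+\le2\sqrt{(aB)_-}$, which we do not need.
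\smallskip

2. Part (i) is stated in \cite{Z} with both limits in \eqref{lim} even when $\mu_0=\lambda_0$. In that case the second limit can fail, as we show at the end of Section 2. Indeed, any lower bound of the form \eqref{sand} makes $v_\mu(t,\infty)=0$ necessary for it. Theorem \ref{main} therefore gives the full conclusion of \cite[Theorem 1.1]{Z} for every $\mu$ for which that conclusion is true.
\smallskip

The idea that $h_{g,\alpha}(v)$ is a sub-solution of \eqref{pde} when $Bv_x^2\le\alpha av^2$ is Zlato\v s's, and we keep it together with its verification \eqref{sub}. Most of the proof in \cite{Z} is spent on the properties of $\phi_\lambda$ and $h_{g,\alpha}$ needed to exploit it, each with its own argument. Existence of $\phi_\lambda$ comes from the resolvent of $\calL$, uniqueness from a second solution decaying at $-\infty$, and the gradient bound from blow-up for a Riccati equation. Uniform decay comes from an $L^2$ estimate, the Harnack inequality, and a two-stage argument by contradiction, and concavity of $h_{g,\alpha}$ from a phase plane analysis. The later extension to monostable reactions \cite{TZZ} quotes these results, and the one to non-local diffusion \cite{LZ} uses the same $h_{g,\alpha}$. For $q\equiv0$, Nadin and Rossi \cite{NR} construct $\phi_\lambda$ from Dirichlet problems, relying on a decay lemma of Nolen.

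Here the four arguments concerning $\phi_\lambda$ are replaced by the single inequality \eqref{master} and one sign check, and the phase plane by one differentiation of \eqref{h}. Testing \eqref{l0} with a piece of $\phi_\lambda$ is already done in \cite{Z}, with linear cutoffs and only after positivity and the gradient bound are known. The new point is to cut off with exponential {\it sub-solutions}. These create no error terms, so the inequality holds for all solutions, and positivity, uniqueness, half of the gradient bound, and decay can be read off from its boundary terms. The remaining devices are old. Approximation by a boundary condition at a receding endpoint goes back to Weyl \cite{W}, and deriving decay from a differential inequality for a tail integral is familiar from Saint-Venant's principle \cite{T}.

Besides the solvability of \eqref{U}, we use only basic facts on linear ODEs and parabolic equations: solvability of the Cauchy problem, interior estimates, and the weak and strong maximum principles (see \cite{Li}). In the variable
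\[
s(x)\equiv\int_0^x\frac{dy}{B(y)}
\]
equation \eqref{pde} reads $u_t=B^{-1}(u_{ss}+qu_s)+f$ and has Lipschitz coefficients. Solutions of \eqref{pde}, \eqref{lin}, and \eqref{phi} are understood to be classical in this variable.

\section{The Key Lemma and the Proof of Theorem \ref{main}}

Everything we need about the linear problem is in the following lemma. Its hypothesis \eqref{kappa} holds for all large $\kappa$, so it defines $\phi_\lambda$ for every $\lambda>\lambda_0$.

\begin{lemma}\label{key}
Let $\sigma\equiv\lambda-\lambda_0>0$, and let $\kappa>0$ satisfy
\begin{equation}\label{kappa}
a+\kappa(\kappa-|q|)B^{-1}>\lambda\qquad\text{on $\R$}.
\end{equation}
Then \eqref{phi} has a unique solution. It is positive, and
\begin{equation}\label{est}
|B\phi_\lambda'|\le\kappa\phi_\lambda,\qquad\quad
\phi_\lambda(y)\le\frac{2\kappa}{\sqrt{\sigma B_-}}\,e^{-\sigma(y-x)/(4\kappa)}\phi_\lambda(x)\quad\text{for $x\le y$}.
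\end{equation}
\end{lemma}

\begin{proof}
We claim that any real solution of $\calL\phi=\lambda\phi$ satisfies, for $x<y$,
\begin{equation}\label{master}
\sigma\int_x^y\phi^2\le\big[\phi\,(\kappa\phi-B\phi')\big](x)+\big[\phi\,(\kappa\phi+B\phi')\big](y).
\end{equation}
Extend $\phi|_{[x,y]}$ to a continuous function $\psi\in H^1(\R)$ by a multiple of $e^{\kappa s}$ on the left and a multiple of $e^{-\kappa s}$ on the right. Since $\calL e^{\pm\kappa s}=[a+\kappa(\kappa\pm q)B^{-1}]e^{\pm\kappa s}$, we have $\psi\calL\psi\ge\lambda\psi^2$ on each of the three intervals. Integration by parts on each of them shows that the numerator in \eqref{l0} is at least $\lambda\int_\R\psi^2$ minus the right-hand side of \eqref{master}. It is also at most $\lambda_0\int_\R\psi^2$, which proves the claim.

{\it Existence and the gradient bound.} For $n\ge1$, let $\chi=\chi_n$ solve $\calL\chi=\lambda\chi$ with $\chi(n)=1$ and $(B\chi')(n)=-\kappa$. Then \eqref{master} reads
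\begin{equation}\label{half}
0<\sigma\int_x^n\chi^2\le\big[\chi\,(\kappa\chi-B\chi')\big](x)\qquad\text{for $x<n$}.
\end{equation}
So on $(-\infty,n]$ the function $\chi$ has no zero, hence $\chi>0$ and $B\chi'<\kappa\chi$. Next, at any zero of $p\equiv\kappa\chi+B\chi'$ in $(-\infty,n]$ we have
\[
p'=(\lambda-a)\chi+(\kappa-q)\chi'=\big[\lambda-a-\kappa(\kappa-q)B^{-1}\big]\chi<0 .
\]
Thus $n$ is the only such zero, and $p>0$ to its left. Therefore $|B\chi'|\le\kappa\chi$ on $(-\infty,n]$.

In particular, the solutions $\chi_n/\chi_n(0)$ have bounded Cauchy data at $0$. A subsequence converges in $C^1_{\rm loc}$ to a solution $\phi$ with $\phi(0)=1$ and $|B\phi'|\le\kappa\phi$, so that $e^{-\kappa|s|}\le\phi\le e^{\kappa|s|}$.

{\it Decay.} Let $F(x)\equiv\int_x^\infty\phi^2$. In the limit, \eqref{half} gives $\sigma F\le2\kappa\phi^2=-2\kappa F'$. As $F$ is finite, $\liminf_{x\to\infty}\phi(x)=0$. Hence for $x\le y$,
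\[
\phi(y)^2\le\int_y^\infty2\phi|\phi'|\le\frac{2\kappa}{B_-}F(y)\le\frac{2\kappa}{B_-}e^{-\sigma(y-x)/(2\kappa)}F(x)\le\frac{4\kappa^2}{\sigma B_-}e^{-\sigma(y-x)/(2\kappa)}\phi(x)^2 .
\]
So $\phi$ satisfies \eqref{phi} and \eqref{est}.

{\it Uniqueness.} The difference $\eta$ of two solutions of \eqref{phi} has $\eta(0)=\eta(\infty)=0$, so $(\eta^2)'(y_k)\le0$ for some $y_k\to\infty$. Then \eqref{master} gives $\sigma\int_0^{y_k}\eta^2\le\kappa\eta(y_k)^2\to0$, and $\eta\equiv0$.
\end{proof}

{\it Remark.} By uniqueness, the whole sequence $\chi_n/\chi_n(0)$ converges. For fixed $\kappa$ its terms are continuous in $\lambda$, so the integrand in \eqref{v} is Borel measurable.

\begin{lemma}\label{conc}
Any $h:(0,\infty)\to(0,1)$ with $h'>0$ which solves \eqref{h} is concave. In particular, $h_{g,\alpha}(v)\le v$.
\end{lemma}

\begin{proof}
The function $m\equiv\alpha v^2h''=vh'-g(h)$ satisfies
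\[
m'=vh''+(1-g'(h))h'\ge \frac m{\alpha v}.
\]
So if $h''(v_0)>0$, then $h''>0$ on $[v_0,\infty)$, which is impossible for a bounded increasing function. The last claim follows from $h_{g,\alpha}(0)=0$ and $h_{g,\alpha}'(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Take any $\alpha$ as in \eqref{sand}, and let $h\equiv h_{g,\alpha}$, $v\equiv v_\mu$, and $\kappa\equiv\sqrt{\alpha(aB)_-}$. By \eqref{triv}, $\alpha$ and $\kappa$ are positive. Since
\[
a+\kappa(\kappa-|q|)B^{-1}\ge\lambda_1-(1-\alpha)(aB)_-B^{-1}\ge\lambda_1-(1-\alpha)a_+>\mu_1,
\]
Lemma \ref{key} applies with this $\kappa$ to all $\lambda\in(\lambda_0,\mu_1]$. It bounds $\phi_\lambda$ and $\phi_\lambda'$, and so also $(B\phi_\lambda')'$, locally in $x$ and uniformly in $\lambda$. We may thus differentiate \eqref{v} under the integral, and find that $v>0$ solves \eqref{lin}, $v_t>0$, and $|Bv_x|\le\kappa v$. The last bound gives $Bv_x^2\le\alpha av^2$. By Lemma \ref{conc}, \eqref{h}, and \eqref{f}, the function $w\equiv h(v)$ satisfies $w\le\bar v\equiv\min\{v,1\}$ and
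\begin{equation}\label{sub}
\begin{split}
w_t-(Bw_x)_x-qw_x&=avh'(v)-Bv_x^2h''(v)\\
&\le a\big[vh'(v)-\alpha v^2h''(v)\big]=ag(w)\le f(x,w).
\end{split}
\end{equation}

Let $0\le u_k\le1$ solve \eqref{pde} for $t>-k$, with $u_k(-k,\cdot)=\bar v(-k,\cdot)$. It is a sub-solution of \eqref{lin} by \eqref{f}, so the comparison principle gives $w\le u_k\le\bar v$, and then also $u_{k+1}\le u_k$. By interior estimates, $u=u_\mu\equiv\lim_k u_k$ is an entire solution. It does not depend on $\alpha$, so \eqref{sand} follows.

For $\tau>0$, the solution $u(t-\tau,x)$ lies below $\bar v(t-\tau,x)\le\bar v(t,x)$, hence below each $u_k$, hence below $u$. So $u_t\ge0$. Since $f$ is Lipschitz, $u_t$ is a weak solution of a linear parabolic equation with bounded coefficients. If $u_t(t_0,x_0)=0$, the strong maximum principle would make $u$ independent of $t\le t_0$. This is impossible because $0<u\le v$ and $v(t,x)\to0$ as $t\to-\infty$. Thus $u_t>0$.

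Finally, $\kappa^2\le a_+B_-$ and \eqref{est} give
\begin{equation}\label{dec}
\phi_\lambda(y)\le2\sqrt{\frac{a_+}{\lambda-\lambda_0}}\,\exp\left(-\frac{(\lambda-\lambda_0)(y-x)}{4\sqrt{a_+B_+}}\right)\phi_\lambda(x)\qquad\text{for $x\le y$}.
\end{equation}
With $y=0$ this shows $\phi_\lambda(-\infty)=\infty$. So $v(t,-\infty)=\infty$ by Fatou's lemma, and $u(t,-\infty)=1$ by \eqref{sand}. Also by \eqref{sand}, $u(t,\infty)=0$ is equivalent to $v(t,\infty)=0$. When $\int(\lambda-\lambda_0)^{-1/2}d\mu<\infty$, the latter follows from \eqref{dec} with $x=0$ and dominated convergence.

(ii) The limits \eqref{lim} hold by (i), and $\alpha$ from \eqref{L} is admissible in \eqref{sand}. If $x\le y$ both lie in the set in \eqref{width}, then $v(t,y)\ge\eps$ and $v(t,x)\le h^{-1}(1-\eps)$. Integrating \eqref{dec} against $e^{\lambda t}d\mu(\lambda)$ and using $\lambda-\lambda_0\ge\zeta$, we get
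\[
\eps\le2\sqrt{\frac{a_+}{\zeta}}\,\exp\left(-\frac{\zeta(y-x)}{4\sqrt{a_+B_+}}\right)h^{-1}(1-\eps),
\]
which is $y-x\le L_\eps$.
\end{proof}

{\it Remark.} Here is an example with $\mu_1<\lambda_1$ in which $v_\mu(0,x)\not\to0$ as $x\to\infty$. Let $B\equiv1$, $q\equiv0$, $g(u)\equiv u(1-u)$, and $f\equiv ag$, where
\[
\Phi(x)\equiv(1+x^2)^{1/4},\qquad a(x)\equiv2-\frac{\Phi''(x)}{\Phi(x)}=2-\frac{2-x^2}{4(1+x^2)^2}.
\]
Then $a_-=\frac32$ and $\lambda_1=3$. The numerator in \eqref{l0} equals $2\int\psi^2-\int(\psi'-\psi\Phi'/\Phi)^2$, so $\lambda_0\le2$. Dilating a test function and using $a(\pm\infty)=2$ gives $\lambda_0=2$.

For $\lambda\in(2,\frac52)$, Lemma \ref{key} with $\kappa=1$ gives $|\phi_\lambda'(0)|\le1$. Every subsequential limit of $\phi_\lambda$ as $\lambda\downarrow2$ is a non-negative solution of $\calL\phi=2\phi$ on $\R$ with $\phi(0)=1$. The solutions with $\phi(0)=1$ are $\Phi(x)(1+c\operatorname{arsinh}x)$, and they change sign unless $c=0$. Hence $\phi_\lambda\to\Phi$ pointwise as $\lambda\downarrow2$.

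Since $\Phi(4^k)>2^k$, we can pick $\ell_k\in(2,\frac52)$ with $\phi_{\ell_k}(4^k)>2^k$. Then $\mu\equiv\sum_{k\ge1}2^{-k}\delta_{\ell_k}$ has $\mu_1\le\frac52$ and $v_\mu(0,4^k)>1$ for all $k$. So if $h$ is any increasing function with $h(0)=0$ and $h'(0)=1$, no function $u\ge h(v_\mu)$ satisfies \eqref{lim}.

\section*{Appendix}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

We prove the result of \cite{U} used in the definition of $h_{g,\alpha}$. Translating $U$ replaces $h(v)$ by $h(cv)$ with an arbitrary $c>0$, so the following suffices.

\begin{lemma}
Assume \eqref{g}, let $\alpha\in(0,1)$, and let $h$ correspond to any solution of \eqref{U}. Then $\lim_{v\to0}h(v)/v$ exists and lies in $(0,\infty)$.
\end{lemma}

\begin{proof}
By the first claim of Lemma \ref{conc}, which uses no normalization, $h$ is concave. So $h/v$ is non-increasing and $\theta\equiv vh'/h\in(0,1]$, and we only need to bound $h/v$ from above. By \eqref{h} we have $\alpha v\theta'=\alpha\theta(1-\theta)+\theta-g(h)/h$, that is,
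\[
\left(\frac{g(h)}h-\alpha\theta\right)\frac{1-\theta}v=\frac{h-g(h)}{h^2}\,h'-\alpha\theta'.
\]
Since $g'(0)=1$, the first factor on the left is at least $\frac12(1-\alpha)$ on some interval $(0,v_0]$. The second is $(\ln(v/h))'\ge0$. Integration over $[v,v_0]$ yields
\[
\frac{1-\alpha}2\left(\ln\frac{h(v)}v-\ln\frac{h(v_0)}{v_0}\right)\le\int_0^1\frac{u-g(u)}{u^2}\,du+\alpha<\infty. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} D.G. Aronson and H.F. Weinberger, {\it Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. {\bf 30} (1978), 33--76.

\bibitem{BH} H. Berestycki and F. Hamel, {\it Generalized travelling waves for reaction-diffusion equations}, in Perspectives in Nonlinear Partial Differential Equations, Contemp. Math. {\bf 446}, Amer. Math. Soc., 2007, 101--123.

\bibitem{F} R.A. Fisher, {\it The wave of advance of advantageous genes}, Ann. Eugenics {\bf 7} (1937), 355--369.

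\bibitem{KPP} A.N. Kolmogorov, I.G. Petrovskii, and N.S. Piskunov, {\it \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique}, Bull. Univ. \'Etat Moscou S\'er. Int. A {\bf 1} (1937), 1--25.

\bibitem{Li} G.M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{LZ} T.S. Lim and A. Zlato\v s, {\it Transition fronts for inhomogeneous Fisher-KPP reactions and non-local diffusion}, Trans. Amer. Math. Soc. {\bf 368} (2016), 8615--8631.

\bibitem{NR} G. Nadin and L. Rossi, {\it Generalized transition fronts for one-dimensional almost periodic Fisher-KPP equations}, Arch. Ration. Mech. Anal. {\bf 223} (2017), 1239--1267; arXiv:1511.03104.

\bibitem{NRRZ} J. Nolen, J.-M. Roquejoffre, L. Ryzhik, and A. Zlato\v s, {\it Existence and non-existence of Fisher-KPP transition fronts}, Arch. Ration. Mech. Anal. {\bf 203} (2012), 217--246; arXiv:1012.2392.

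\bibitem{TZZ} T. Tao, B. Zhu, and A. Zlato\v s, {\it Transition fronts for inhomogeneous monostable reaction-diffusion equations via linearization at zero}, Nonlinearity {\bf 27} (2014), 2409--2416; arXiv:1311.7206.

\bibitem{T} R.A. Toupin, {\it Saint-Venant's principle}, Arch. Ration. Mech. Anal. {\bf 18} (1965), 83--96.

\bibitem{U} K. Uchiyama, {\it The behavior of solutions of some non-linear diffusion equations for large time}, J. Math. Kyoto Univ. {\bf 18} (1978), 453--508.

\bibitem{W} H. Weyl, {\it \"Uber gew\"ohnliche Differentialgleichungen mit Singularit\"aten und die zugeh\"origen Entwicklungen willk\"urlicher Funktionen}, Math. Ann. {\bf 68} (1910), 220--269.

\bibitem{Z} A. Zlato\v s, {\it Transition fronts in inhomogeneous Fisher-KPP reaction-diffusion equations}, J. Math. Pures Appl. {\bf 98} (2012), 89--102. Our references are to the version arXiv:1103.3094.

\end{thebibliography}

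\end{document}
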